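\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}

\title{The order of the Erd\H os--Rogers exponent for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_{F,H}(n)$ be the minimum, over all $H$-free graphs on $n$ vertices, of the order of a largest $F$-free induced subgraph. When $H=K_r$, two very different behaviours of this function are known. Its exponent has order $1/r$ if $F$ is a fixed clique, while Gishboliner, Janzer and Sudakov showed that it has order $1/\log r$ if $F$ is bipartite and its minimum degree is sufficiently large in terms of $r$.

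We determine the exponent up to an absolute constant factor for every bipartite graph $F$ and every $r$. If $F$ has degeneracy $d$, then $f_{F,K_r}(n)=n^{\Theta(1/(r/d+\log r))}$, so the transition between the two behaviours occurs at $d\approx r/\log r$. The lower bound holds for all graphs $F$, and it is tight whenever $F$ has bounded chromatic number. We also show that the exponent has order $1/(1+\frac{r}{st}+\frac{\log r}{\log s})$ when $F$ is the complete $s$-partite graph with parts of size $t$. Finally, we extend these estimates to general forbidden graphs $H$. In particular, for every $H$ and every sufficiently dense bipartite $F$, the exponent has order $1/\log \chi(H)$.
\end{abstract}

\section{Introduction}

How large an independent set must a $K_r$-free graph on $n$ vertices contain? This is the off-diagonal Ramsey problem. The argument of Erd\H os and Szekeres \cite{ESz} gives $\Omega(n^{1/(r-1)})$. This exponent was shown to be optimal for $r=4$ by Mattheus and Verstra\"ete \cite{MaV} and, very recently, for all $r$ by Brada\v c \cite{Bradac}.

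Erd\H os and Rogers \cite{ER} asked instead for the largest $K_\ell$-free induced subgraph that one can guarantee. Its order is denoted by $f_{\ell,r}(n)$. We now know that $f_{\ell,\ell+1}(n)=\Theta_\ell(\sqrt{n\log n})$; see Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} for the construction and \cite{BJS} for an account of the matching lower bound. At the other end of the range, results of Sudakov \cite{Sud} and of Brada\v c, Janzer and Sarkar \cite{BJS} give $f_{\ell,r}(n)=n^{\frac{\ell}{2r}+O_\ell(r^{-2})}$.

Balogh, Chen and Luo \cite{BCL} and Mubayi and Verstra\"ete \cite{MuV} proposed replacing the two cliques by arbitrary graphs. Let $\alpha_F(G)$ be the maximum size of a set of vertices of $G$ which spans no copy of $F$, induced or not. Let $f_{F,H}(n)$ be the minimum of $\alpha_F(G)$ over all $H$-free graphs $G$ on $n$ vertices. Gishboliner, Janzer and Sudakov \cite{GJS} discovered that this function can behave quite unlike the classical one. They proved that if $F$ is bipartite and its minimum degree is large enough in terms of $r$, then the exponent of $f_{F,K_r}(n)$ has order $1/\log r$. Their argument needs the minimum degree to be at least of order $r^4$.

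Each of these two asymptotic results fixes one of the graphs and lets the other one grow. This leaves open how the exponent depends on the pair.

\begin{problem}\label{prob:main}
Estimate the exponent of $f_{F,H}(n)$ up to a factor which depends on neither $F$ nor $H$.
\end{problem}

We write $f_{F,H}(n)=n^{\Theta(1/\lambda)}$ if $n^{c/\lambda}\le f_{F,H}(n)\le n^{C/\lambda}$ for all $n\ge n_0(F,H)$, where $c,C>0$ are \emph{absolute} constants. The \emph{degeneracy} of a graph is the largest minimum degree of one of its subgraphs. Throughout the paper, $F$ and $H$ have at least one edge.

Our main result solves Problem \ref{prob:main} when $H$ is a clique and $F$ has bounded chromatic number.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Let $r\ge 3$ and let $F$ be a graph with degeneracy $d$ and chromatic number $s$. Then, for all sufficiently large $n$,
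$$n^{c/\left(\frac rd+\log r\right)}\le f_{F,K_r}(n)\le n^{C/\left(\frac rd+\frac{\log r}{\log s}\right)}.$$
In particular, $f_{F,K_r}(n)=n^{\Theta(1/(r/d+\log r))}$ for every bipartite graph $F$.
\end{theorem}

Thus the only feature of a bipartite graph $F$ which affects the order of the exponent is its degeneracy. The logarithmic behaviour found in \cite{GJS} occurs precisely when $d=\Omega(r/\log r)$. Below this threshold the exponent has order $d/r$, and random graphs are essentially extremal.

For an arbitrary $F$, the two exponents in Theorem \ref{thm:main} differ by a factor of $O(\log s)$. We close this gap for $K_s[t]$, the complete $s$-partite graph with parts of size $t$. This family contains both the cliques of Erd\H os and Rogers and the balanced complete bipartite graphs.

\begin{theorem}\label{thm:turan}
For all $s\ge 2$, $t\ge 1$ and $r\ge 3$, we have
$$f_{K_s[t],K_r}(n)=n^{\Theta\left(1/\left(1+\frac{r}{st}+\frac{\log r}{\log s}\right)\right)}.$$
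\end{theorem}

The same methods apply when the forbidden graph is not a clique. The two roles played by $r$ in Theorem \ref{thm:main} are then taken by the degrees of $H$ and by its chromatic number.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that the following holds. Let $F$ have degeneracy $d$ and chromatic number $s$. Let $H$ have degeneracy $D$, maximum degree $\Delta$ and chromatic number $\chi$. Put
$$\lambda^+=\min\left\{\frac{\Delta}{d}+\log (2\Delta),\ \frac{D\chi}{d}+\log\chi\right\},\qquad \lambda^-=\frac Dd+\frac{\log\chi}{\log s}.$$
Then $n^{c/\lambda^+}\le f_{F,H}(n)\le n^{12/\lambda^-}$ for all sufficiently large $n$.
\end{theorem}

Comparing $\lambda^+$ and $\lambda^-$ gives the following cases of Problem \ref{prob:main}.

\begin{corollary}\label{cor:general}
Let $F$ be bipartite, and use the notation of Theorem \ref{thm:general}.
\begin{enumerate}
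\item For every $H$, if $d\ge D\chi$, then $f_{F,H}(n)=n^{\Theta(1/\log\chi)}$.
\item If $H$ is regular and $\chi\ge \Delta^{\eps}$, then $f_{F,H}(n)=n^{\Theta(1/(\Delta/d+\log\chi))}$, with constants depending only on $\eps>0$.
\end{enumerate}
\end{corollary}

We stress that these results give the order of the exponent and not its exact value. In particular, they do not improve the known estimates for $f_{\ell,r}(n)$.

The main new ingredient is a counting statement, Lemma \ref{lem:bicliques}. It shows that if every $m$ vertices of a graph span a copy of $F$, then the graph has many copies of $K_{h,h}$ for \emph{every} $h$, including $h$ much larger than $d$. We then repeatedly double the size of a clique, as in \cite{GJS}, and the lemma makes the losses in these steps summable. To pass from cliques to a general $H$ we use two embedding lemmas, for which we claim no novelty. Draganić and Sudakov \cite{DS} recently used many cliques to embed graphs of bounded degree, and Chen and Lin \cite{CL} used a density-ratio argument to embed degenerate graphs. We give short proofs of the versions that we need.

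\paragraph{Organization of the paper.} The lower bounds in Theorems \ref{thm:main}, \ref{thm:turan} and \ref{thm:general} are proved in Section \ref{sec:lower}, and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:concluding} lists some open problems. Logarithms are in base $2$ unless another base is shown.

\section{Lower bounds}\label{sec:lower}

Throughout this section, $F$ has degeneracy $d$ and $G$ is an $H$-free graph on $n$ vertices. We put $m=\max\{\alpha_F(G)+1,m_0\}$, where $m_0=m_0(F,H)\ge2$ is a large constant. Every set of $m$ vertices of $G$ then contains a copy of $F$. Let
$$\nu=\log_m(n+1).$$
If $\nu\le\lambda$ for some $\lambda=\lambda(F,H)$, then $\alpha_F(G)\ge n^{1/(2\lambda)}$ for large $n$. So our task is to bound $\nu$ from above.

For a graph $J$, let $M(J)$ be the least positive integer $M$ such that every set of at least $M$ vertices of $G$ contains a copy of $J$. Put $x(J)=\log_m M(J)$. We will use the following immediate properties.
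\begin{itemize}
\item The function $x$ is monotone under taking subgraphs, and $x(F)\le 1$.
\item If $G$ is $J$-free, then $x(J)=\nu$.
\item If $y\geq0$ and every $J$-free set has at most $m^y$ vertices, then $x(J)\le y+1$.
\end{itemize}
For $S,V\subseteq V(G)$, we write $N_V(S)$ for the set of vertices of $V$ adjacent to all of $S$. We omit the subscript when $V=V(G)$. A tuple of vertices is identified with its set of entries where convenient.

We begin with the standard sampling argument for supersaturation.

\begin{lemma}\label{lem:sample}
Let $V\subseteq V(G)$ have size $N\ge M\ge M(J)$. There is a random embedding $X=(X_u)_{u\in V(J)}$ of $J$ into $G[V]$ such that, for every $R\subseteq V(J)$, the restriction $X_R$ takes each value with probability at most $(M/N)^{|R|}$. In particular, there are at least $(N/M)^{v(J)}$ embeddings of $J$ into $G[V]$.
\end{lemma}

\begin{proof}
Choose $S\subseteq V$ of size $M$ uniformly at random, and let $X$ be any embedding of $J$ into $G[S]$. A given set of $j$ vertices lies in $S$ with probability at most $(M/N)^j$.
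\end{proof}

\subsection{Counting complete bipartite graphs}

The graph $F$ may have large girth, and its degrees may be very uneven. Nevertheless, it forces many complete bipartite graphs. The proof finds an edge of $F$ whose endpoints become almost independent after conditioning on other vertices. This idea is familiar from correlation rounding; see, e.g., \cite{RT}.

\begin{lemma}\label{lem:bicliques}
Let $V\subseteq V(G)$ have size $N\ge m$, and let $h\ge 1$ be an integer. The number of pairs $(T_1,T_2)\in V^h\times V^h$ with $T_2\subseteq N_V(T_1)$ is at least
$$N^{2h}\,m^{-5h-10h^2/d}.$$
\end{lemma}

\begin{proof}
Put $k=\lceil d/2\rceil$. Taking a maximum cut in a subgraph of minimum degree $d$, we find a bipartite subgraph of $F$ with minimum degree at least $k$. Let its parts be $A$ and $B$, where $|A|\ge|B|$. Keep exactly $k$ edges at each vertex of $A$, and call the resulting graph $F'$. List $B=\{w_1,\dots,w_b\}$ in non-increasing order of degree in $F'$.

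Let $X$ be the random embedding of $F'$ given by Lemma \ref{lem:sample} with $M=m$. We measure entropy $\Ent$ and mutual information $\Inf$ in base $m$, and put $y=\log_mN$. Then
\begin{equation}\label{eq:entropy}
|R|(y-1)\le \Ent(X_R)\le |R|y\qquad\text{for every }R\subseteq A\cup B.
\end{equation}
Write $X_{<i}=(X_{w_1},\dots,X_{w_{i-1}})$. For $u\in A$ and $i\in[b]$, define the non-negative numbers
$$c_i=y-\Ent(X_{w_i}\mid X_{<i}),\qquad g_u=y-\Ent(X_u\mid X_B),\qquad I_{u,i}=\Inf(X_u;X_{w_i}\mid X_{<i}).$$

We bound each of these on average. By \eqref{eq:entropy} and the chain rule, $c_1+\dots+c_i\le i$ for every $i$. Since the degrees are non-increasing, summation by parts gives
$$\sum_i \deg_{F'}(w_i)\,c_i\le\sum_i\deg_{F'}(w_i)=k|A|.$$
Next, subadditivity and \eqref{eq:entropy} give
$$\sum_{u\in A}g_u\le |A|y-\Ent(X_{A\cup B})+\Ent(X_B)\le |A|+|B|\le 2|A|.$$
Finally, $\sum_i I_{u,i}=\Inf(X_u;X_B)\le g_u$ for every $u\in A$. Averaging over the $k|A|$ edges of $F'$, we find an edge $uw_i$ with
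\begin{equation}\label{eq:edge}
c_i+g_u+kI_{u,i}\le 1+2+2=5.
\end{equation}

Put $Y=X_u$, $Z=X_{w_i}$ and $Q=X_{<i}$. Given $(Z,Q)$, let $T_1$ consist of $h$ independent samples from the conditional distribution of $Y$. Given $(T_1,Q)$, let $T_2$ consist of $h$ independent samples from the conditional distribution of $Z$. An entry of $T_1$ and an entry of $T_2$ have the same joint distribution as $(Y,Z)$, so they are adjacent. Moreover,
$$\Ent(T_1\mid Q)\ge h\,\Ent(Y\mid Z,Q)\ge h(y-g_u)$$
and
$$\Inf(Z;T_1\mid Q)\le h\,\Ent(Y\mid Q)-h\,\Ent(Y\mid Z,Q)=hI_{u,i}.$$
It follows that
$$\Ent(T_1,T_2)\ge \Ent(T_1\mid Q)+h\,\Ent(Z\mid T_1,Q)\ge h(y-g_u)+h(y-c_i-hI_{u,i}).$$
By \eqref{eq:edge}, this is at least $2hy-5h-10h^2/d$. The support of $(T_1,T_2)$ therefore has the required size.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

Let $J\vee J$ be the graph formed by two disjoint copies of $J$ and all edges between them.

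\begin{lemma}\label{lem:double}
For every graph $J$, we have $x(J\vee J)\le x(J)+17+7\sqrt{v(J)\nu/d}$.
\end{lemma}

\begin{proof}
Put $\rho=v(J)$ and $M=M(J)$. Let $V$ be a $(J\vee J)$-free set of size $N=m^y$. We must show that $y\le x(J)+16+7\sqrt{\rho\nu/d}$, so we may assume that $N\ge\max\{m,M\}$.

We bound from above the number of pairs $(T_1,T_2)$ in Lemma \ref{lem:bicliques}. At most $N^hM^h$ of them have $|N_V(T_1)|<M$. For any other pair, $N_V(T_1)$ contains a copy $W$ of $J$. The set $N_V(W)$ is $J$-free, so it has fewer than $M$ vertices, and it contains $T_1$. Choosing first $W$, then $T_1$ and then $T_2$, we see that there are at most $N^\rho M^hN^h$ such pairs. Hence
$$N^{2h}m^{-5h-10h^2/d}\le 2N^{h+\rho}M^h.$$
Taking logarithms and using $y\le\nu$, we obtain
$$y\le x(J)+6+\frac{10h}{d}+\frac{\rho\nu}{h}.$$
For $h=\lceil\sqrt{\rho\nu d/10}\,\rceil$, the right-hand side is at most $x(J)+16+2\sqrt{10\rho\nu/d}$.
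\end{proof}

When the lemma is iterated, the last terms form a geometric series. Thus, if $J^{(k)}$ is the join of $2^k$ copies of $J$, then
\begin{equation}\label{eq:iterate}
x(J^{(k)})\le x(J)+17k+17\sqrt{2^kv(J)\nu/d}.
\end{equation}
Let $q\ge2$ and $t\le m$. The edgeless graph $J$ on $t$ vertices has $x(J)\le1$, so taking $k=\lceil\log q\rceil$ gives
\begin{equation}\label{eq:blowup}
x(K_q[t])\le 18\lceil\log q\rceil+25\sqrt{qt\nu/d}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Since $G$ is $K_r$-free, \eqref{eq:blowup} with $t=1$ and the AM--GM inequality give
$$\nu=x(K_r)\le 18\lceil\log r\rceil+\frac\nu2+\frac{625r}{2d}.$$
Therefore $\nu\le 36\lceil\log r\rceil+625r/d$, as required.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:turan}}

If $F$ has $s$ large parts, then one step can multiply the size of a clique by about $s/2$. We do not try to find a clique for every part, because that would lose a factor of $s$ in the error term.

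\begin{lemma}\label{lem:multiply}
Suppose that $F$ contains $K_s[t]$, and put $\sigma=\lceil s/2\rceil$. Then, for every integer $\rho\ge1$,
$$x(K_{\sigma\rho})\le x(K_\rho)+5+\rho\nu/t.$$
\end{lemma}

\begin{proof}
Put $M=M(K_\rho)$, and let $V$ be a $K_{\sigma\rho}$-free set of size $N=m^y\ge\max\{m,M\}$. It suffices to show that $y\le x(K_\rho)+4+\rho\nu/t$. By Lemma \ref{lem:sample}, there are at least $(N/m)^{st}$ embeddings $(T_1,\dots,T_s)$ of $K_s[t]$ into $G[V]$, where $T_i\in V^t$ is the image of the $i$th part.

Given such an embedding, consider the indices $i=s,s-1,\dots,1$ in turn. Let $W_i$ be the union of the cliques chosen at indices larger than $i$, and put
$$U_i=N_V(W_i\cup T_1\cup\dots\cup T_{i-1}).$$
If $|U_i|\ge M$, call $i$ \emph{good} and choose a copy of $K_\rho$ in $U_i$. The chosen cliques together form a clique, so there are at most $\sigma-1<s/2$ good indices. Also, a clique chosen at an index $j>i$ lies in $N_V(T_i)$. Hence $T_i\subseteq U_i$ for every $i$.

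We can therefore specify the embedding as follows. First choose the good indices and their cliques, in at most $2^sN^{\rho s/2}$ ways. Then choose $T_1,\dots,T_s$ in this order. The set $U_i$ is known when $T_i$ is chosen, so there are at most $M^t$ options for $T_i$ if $i$ is not good. This gives
$$(N/m)^{st}\le 2^sN^{\rho s/2}M^{st/2}N^{st/2}.$$
Taking logarithms, we get $y\le x(K_\rho)+2+2/t+\rho y/t$, which is enough.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:turan}]
The graph $F=K_s[t]$ has degeneracy $d=(s-1)t\ge st/2$. For $s\le3$ the result follows from Theorem \ref{thm:main}, so let $s\ge4$. Then $\sigma\ge\sqrt s$ and $\sigma-1\ge s/4$.

Given $\rho\ge1$, put $j=\lfloor\log_\sigma\rho\rfloor$ and $a=\lceil\rho/\sigma^j\rceil$. Then $a\le s$ and $\rho\le a\sigma^j\le2\rho$. Since $K_a\subseteq F$, we have $x(K_a)\le1$. Applying Lemma \ref{lem:multiply} $j$ times gives
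\begin{equation}\label{eq:sary}
x(K_\rho)\le 1+5j+\frac{a\sigma^j}{\sigma-1}\cdot\frac\nu t\le 1+\frac{10\log\rho}{\log s}+\frac{8\rho\nu}{st}.
\end{equation}

Let $k\ge0$ be the least integer with $2^k\ge32r/(st)$, and take $\rho=\lceil r/2^k\rceil$. Then $k\le 6+r/(st)$ and $r\le 2^k\rho\le17r$. Moreover, either $\rho=1$, in which case $x(K_\rho)=0$, or $\rho\le st/16$. In both cases \eqref{eq:iterate} and \eqref{eq:sary} give
$$\nu=x(K_r)\le 1+\frac{10\log r}{\log s}+\frac\nu2+17k+17\sqrt{17r\nu/d}.$$
It follows that $\nu=O\big(1+\frac r{st}+\frac{\log r}{\log s}\big)$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:general}}

The next two lemmas reduce a general $H$ to a complete multipartite graph; compare \cite{DS} and \cite{CL}, respectively. In both of them we use that $m$ is large in terms of $H$.

\begin{lemma}\label{lem:degree}
If $H$ has maximum degree $\Delta$, then $\nu\le 2x(K_{4\Delta})+1$.
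\end{lemma}

\begin{proof}
Put $k=4\Delta$ and $M=M(K_k)$. We may assume that $n\ge M$, so $G$ has at least $(n/M)^k$ ordered cliques $(z_1,\dots,z_k)$.

Given such a clique, we try to embed $H$ in rounds $i=k,k-1,\dots,1$. In round $i$, go through the vertices $u$ of $H$ that are not yet embedded. Let $W$ be the set of images of the embedded neighbours of $u$, and put $U=N(W\cup\{z_1,\dots,z_{i-1}\})$. If no neighbour of $u$ has been embedded in this round and $|U|\ge v(H)$, then map $u$ to an unused vertex of $U$.

As $G$ is $H$-free, some vertex $u$ is never embedded. There are at least $3\Delta$ rounds $i$ in which no neighbour of $u$ is embedded. In each of them $|U|<v(H)$. Also $z_i\in U$, because the vertices embedded in rounds $j>i$ are adjacent to $z_i$.

There are $O_H(n^\Delta)$ ways to specify $u$, the images of its embedded neighbours and the rounds in which they were embedded. Given this information, choose $z_1,\dots,z_k$ in order. All but at most $\Delta$ of them have fewer than $v(H)$ options. Hence $(n/M)^{4\Delta}=O_H(n^{2\Delta})$, that is, $n=O_H(M^2)$.
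\end{proof}

\begin{lemma}\label{lem:degenerate}
If $H$ has degeneracy $D$ and chromatic number $\chi$, then $\nu\le 3x(K_{2\chi}[4D])+1$.
\end{lemma}

\begin{proof}
Put $h=4D$ and $M=M(K_{2\chi}[h])$, and assume that $n\ge M$. Let $E_j$ be the number of embeddings of $K_j[h]$ into $G$. Then $E_{2\chi}\ge(n/M)^{2\chi h}$ and $E_\chi\le n^{\chi h}$. So there is some $\chi<j\le2\chi$ with $E_j/E_{j-1}\ge(n/M^2)^h$.

Fix a proper $\chi$-colouring of $H$, and order $V(H)$ so that each vertex has at most $D$ earlier neighbours. Given an embedding $(T_1,\dots,T_j)$ of $K_j[h]$, we try to embed $H$ in this order. A vertex of colour $i$ is mapped to an unused vertex of
$$U=N\Big(W\cup\bigcup_{i'\ne i}T_{i'}\Big),$$
where $W$ is the set of images of its earlier neighbours. These neighbours have colours other than $i$, so $W\subseteq N(T_i)$ and hence $T_i\subseteq U$.

The attempt must fail at some vertex, and there $|U|<v(H)$. Choosing first $i$ and $W$, then the parts other than $T_i$, and finally $T_i$, we get $E_j\le j(n+1)^DE_{j-1}v(H)^h$. Thus $(n/M^2)^{4D}=O_H(n^D)$, and so $n=O_H(M^{8/3})$.
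\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:general}]
Combining \eqref{eq:blowup} with Lemma \ref{lem:degree} and with Lemma \ref{lem:degenerate} gives, respectively,
$$\nu=O\Big(\log(2\Delta)+\sqrt{\Delta\nu/d}\Big)\qquad\text{and}\qquad\nu=O\Big(\log\chi+\sqrt{D\chi\nu/d}\Big),$$
with absolute implied constants. Hence $\nu=O(\lambda^+)$.
\end{proof}

\section{Upper bound constructions}\label{sec:upper}

We give one construction for each term of $\lambda^-$. Both use the following consequence of Janson's inequality \cite[Theorem 3.9]{JLR}. For every graph $J$ with at least one edge there is $c_J>0$ such that, for large $u$,
\begin{equation}\label{eq:janson}
\mathbb P\big[G(u,p)\text{ is $J$-free}\big]\le\exp\Big(-c_J\min_{J'\subseteq J,\ e(J')>0}u^{v(J')}p^{e(J')}\Big).
\end{equation}

\subsection{The degeneracy term}

This is the usual deletion argument, which Krivelevich \cite{Kri} applied to the classical Erd\H os--Rogers function.

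\begin{proposition}\label{prop:random}
If $F$ has degeneracy $d$ and $H$ has degeneracy $D$, then $f_{F,H}(n)\le n^{3d/D}$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
We may assume that $D>3d$. Consider $G(2n,p)$ with $p=n^{-2/D}$, and let $H'\subseteq H$ have minimum degree $D$. The expected number of copies of $H'$ is at most $2^{v(H')}$. So with high probability we can destroy all of them by deleting $n$ vertices.

Put $u=\lceil n^{3d/D}\rceil$. A subgraph of $F$ with $v\ge2$ vertices has $e\le d(v-1)$ edges, and so
$$u^vp^e\ge u(up^d)^{v-1}\ge un^{d/D}.$$
By \eqref{eq:janson} and a union bound over at most $(2n)^u$ sets, with high probability every set of $u$ vertices contains a copy of $F$.
\end{proof}

\subsection{The chromatic term}

As in \cite{GJS}, we construct graphs whose small subgraphs have small chromatic number. In place of the recursive construction used there, we overlay randomly placed blow-ups of a single graph. Overlays of this kind go back to Alon and R\"odl \cite{AR}; see also \cite{HHKP}.

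\begin{proposition}\label{prop:overlay}
Let $s=\chi(F)$, and let $L\ge0$ be an integer with $(2s+1)^L<\chi(H)$. Then $f_{F,H}(n)=O_{F,H}(n^{3/(L+3)})$.
\end{proposition}

\begin{proof}
The case $L=0$ is trivial, so let $L\ge1$. Put $M=\lceil n^{3/(L+3)}\rceil$, and let $B\sim G(M,p)$ with $p=M^{-1/s}$. With high probability, $B$ has the following two properties.
\begin{enumerate}
\item Every subgraph of $B$ on at most $v(H)$ vertices is $(2s+1)$-colourable.
\item Every $K_s$-free set in $B$ has at most $M^{2/3}$ vertices.
\end{enumerate}
For the first property, note that for fixed $k$ the expected number of $k$-vertex subgraphs of minimum degree at least $2s+1$ is $O(M^kp^{(s+1/2)k})=o(1)$. For the second, put $u=\lceil M^{2/3}\rceil$. We have $u^jp^{\binom j2}=u(up^{j/2})^{j-1}\ge uM^{1/6}$ for all $2\le j\le s$, so \eqref{eq:janson} and a union bound apply. Fix a graph $B$ with both properties.

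Give each of $n$ vertices $z$ an independent, uniformly random label $(z_1,\dots,z_L)\in V(B)^L$. Define $G$ by joining $z$ and $z'$ whenever $z_iz_i'\in E(B)$ for some $i$. Given at most $v(H)$ vertices of $G$, we can properly colour the values occurring in each coordinate with $2s+1$ colours. The product of these colourings is proper in $G$ and uses fewer than $\chi(H)$ colours. Hence $G$ is $H$-free.

Call $I_1\times\dots\times I_L$ a \emph{box} if each $I_i$ is a $K_s$-free set in $B$. The number of vertices of $G$ whose label lies in a given box is binomial, with mean at most $nM^{-L/3}\le M$. It is therefore at least $6LM$ with probability at most $2^{-6LM}$. There are at most $2^{LM}$ boxes, so we can choose the labels so that every box contains fewer than $6LM$ vertices.

Now let $S$ be an $F$-free set in $G$. Let $I_i$ be the set of values taken in coordinate $i$ by at least $v(F)$ vertices of $S$. Each $I_i$ is $K_s$-free, since otherwise $G[S]$ would contain $K_s[v(F)]$ and hence $F$. All but at most $v(F)LM$ vertices of $S$ have their label in the box $I_1\times\dots\times I_L$. Thus $|S|\le(v(F)+6)LM$.
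\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}, \ref{thm:turan} and \ref{thm:general}]
Take $L=\lceil\log\chi/\log(2s+1)\rceil-1$ in Proposition \ref{prop:overlay}. Since $\log(2s+1)\le3\log s$, we have $3/(L+3)<9\log s/\log\chi$. Together with Proposition \ref{prop:random}, this shows that, for large $n$,
$$\log_nf_{F,H}(n)\le\min\left\{\frac{3d}{D},\frac{9\log s}{\log\chi}\right\}\le\frac{12}{\lambda^-}.$$
This proves Theorem \ref{thm:general}. For Theorem \ref{thm:main}, substitute $D=r-1$ and $\chi=r$. For Theorem \ref{thm:turan}, use in addition that $d\le st$ and $f_{F,H}(n)\le n$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Several parts of Problem \ref{prob:main} are not settled by our results.

\begin{itemize}
\item For a general graph $F$, Theorem \ref{thm:main} leaves a gap of $O(\log\chi(F))$. The gap disappears when $r\ge d\log d$, since the term $r/d$ then dominates. Lemma \ref{lem:multiply} shows that large multipartite subgraphs of $F$ can reduce the logarithmic term. Which parameter of $F$ governs this term in general?

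\item Can $\lambda^+$ in Theorem \ref{thm:general} be replaced by $D/d+\log\chi$? This would solve Problem \ref{prob:main} for all bipartite $F$ and all $H$. For $F=K_2$, it would mean that $R(H,K_t)\le t^{O(D)}$ for every fixed $D$-degenerate graph $H$ and all large $t$.

\item In the window $d=\Theta(r/\log r)$, our constructions give the maximum of two terms, while our embedding argument gives their sum. An asymptotic formula for the exponent in this window would have to decide whether the two constructions can be combined.
\end{itemize}

\end{document}
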